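\documentclass{amsart}
\usepackage{amssymb,mathrsfs,mathtools}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\nnn}[1]{{\vert\kern-0.25ex\vert\kern-0.25ex\vert #1
  \vert\kern-0.25ex\vert\kern-0.25ex\vert}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\dd}{\,\mathrm{d}}

\title[Space-time finite elements on unstructured meshes]
{Quasi-optimality and exact order of convergence of space-time finite
elements on unstructured meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{space-time, unstructured mesh, quasi-optimality, locking, CFL
condition, error estimate, lower bound}
\subjclass[2020]{65M15, 65M60}

\begin{document}

\begin{abstract}
We determine the accuracy of the standard space-time Galerkin method for the
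heat equation, with continuous elements of degree $p$ on a quasi-uniform
simplicial mesh of size $h$ in space and $k\ge h^2$ in time. If the mesh has no
time levels, then the method behaves like a time stepping scheme with step
$\delta=k(k/h^2)^{1/(2p+1)}$. It is stable pointwise in time, and it is
quasi-optimal in a norm that depends on the mesh only through $\delta$. Its
$L^2$ error exceeds the scaled approximation error by a factor of exact
worst-case order $(k/h^2)^{(p+1)/(2p+1)}$, so that a CFL condition is necessary
and sufficient for uniform quasi-optimality in this sense. For $k=h$ the order
in $L^\infty(L^2)$ is exactly $2p(p+1)/(2p+1)$, that is, $4/3$ for linear
elements, on every family of such meshes. The expected order $p+1$ fails in
$L^2$ even for a fixed smooth solution. One defect correction, with the same
matrix, restores it.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
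This article concerns the accuracy of finite element methods for parabolic
problems on unstructured meshes of the space-time cylinder. The model problem,
whose setting is made precise in Section~\ref{sec:abstract}, is the heat
equation
\begin{equation}\label{eq:heat}
\begin{aligned}
&\dot u(t)+Au(t)=f(t),\quad t\in(0,T],\\
&u(0)=u_0.
\end{aligned}
\end{equation}

A space-time formulation treats $t$ as one more coordinate, so that the mesh
need not be built from time slabs. Two properties of a good time stepping scheme
are then no longer automatic: that the error is comparable to the error of best
approximation, and that the values at individual times are accurate.

In \cite{LM}, Larsson and Molteni study both properties on tensor product
meshes. They use the weak space-time formulation and retain the final value as a
separate unknown. They prove quasi-optimality under the CFL condition
$k\lesssim h^2$ of \cite{And}, and nodal superconvergence of the time
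discretization. A recent analysis of such schemes is given in \cite{LRS}.

In \cite{Ste}, Steinbach analyses the simplest method for unstructured meshes,
namely Galerkin's method with one space of continuous piecewise polynomials for
both trial and test functions. It is stable in a mesh-dependent norm. For degree
$p$ and a smooth solution, this gives convergence of order $p$ in
$L^2((0,T);H^1_0)$.

In \cite{SW}, Stevenson and Westerdiep show that this method is in general not
quasi-optimal in the natural norm of the problem. They also point out that its
known error bound does not give quasi-optimality in any other norm.
Quasi-optimal schemes have instead been obtained by changing the method to one
of least squares or minimal residual type, see \cite{FK,SW,DSS}.

In \cite{TNP}, Ta, Nguyen, and Pham derive the order $p+1$ for Steinbach's
method, in $L^2$ and at the final time. The result is conditional. It assumes
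that certain adjoint solutions, whose data are the normalized errors, are bounded
in the space-time $H^2$-norm uniformly in $h$.

For the Galerkin method on unstructured meshes, however, we know of no best
approximation result, no stability bound at intermediate times, and no
unconditional $L^2$ estimate of order higher than $p$.

We supply all three for quasi-uniform meshes without time levels, that is,
without extended horizontal layers of interior facets, and we show that the
error estimates cannot be improved. The results are governed by the time scale
\[
\delta=k\,(k/h^2)^{1/(2p+1)},
\]
where $h$ and $k\ge h^2$ are the mesh sizes in space and time. In the usual
isotropic case $k=h$ we have $\delta=h^{2p/(2p+1)}$. We then prove that the error
for a smooth solution $u$ satisfies
\begin{equation}\label{eq:headline}
c\,h^{\frac{2p(p+1)}{2p+1}}\le\sup_{0\le t\le T}\|u(t)-U(t)\|_{L^2}
\le C\,h^{\frac{2p(p+1)}{2p+1}} .
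\end{equation}
The upper bound holds for all smooth $u$. The lower bound holds for explicit
solutions that do not depend on the mesh, on \emph{every} sufficiently fine mesh
of the class. The orders are $4/3$, $12/5$, $24/7,\dots$ instead of
$2,3,4,\dots$. The order $p+1$ fails in the space-time $L^2$-norm as well, so the
hypothesis of \cite{TNP} cannot hold in general. Moreover, the CFL number
$k/h^2$ of \cite{LM} reappears as the exact measure of the loss of
quasi-optimality in $L^2$.

The reason is that a finite element function on such a mesh cannot vary quickly
in time without having a large spatial gradient. This is a form of locking. It is
related to the locking in anisotropic heat conduction on unaligned meshes
\cite{BS} and to the maximum angle phenomenon \cite{BA}. Here it is the source
both of stability and of the loss of accuracy. We combine it with classical
tools: superapproximation and local energy estimates \cite{NS}, and parabolic
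duality \cite{Tho}. Error estimates with the same mesh-dependent norm on both
sides go back to \cite{Dup}.

The article is arranged as follows. Section~\ref{sec:abstract} recalls the weak
formulation. Section~\ref{sec:disc} introduces the schemes and proves the locking
inequalities and pointwise stability. Section~\ref{sec:error} contains the
quasi-optimality theorems and the rates of convergence, and
Section~\ref{sec:lower} the lower bounds. In Section~\ref{sec:mod} we recover the
order $p+1$ by a defect correction, and we extend the upper bounds to all
quasi-uniform meshes by adding a penalty term.

\section{The abstract problem}\label{sec:abstract}
\subsection{The framework}
Let $\Omega\subset\mathbb{R}^d$, $d\ge1$, be a bounded convex polytope and
$Q=\Omega\times(0,T)$. We set $H=L^2(\Omega)$, $V=H^1_0(\Omega)$, and $A=-\Delta$.
The symbols $\nabla$ and $D^2$ refer to the spatial variables only. By convexity,
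$D(A)=H^2(\Omega)\cap V$ and $\|D^2v\|_H\le C\|Av\|_H$, see \cite{Gri}. We write
$(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(Q)$, and
$\|\cdot\|_\omega$ for the norm of $L^2(\omega)$, $\omega\subset Q$. For a time
interval $J$ we abbreviate $\|\cdot\|_{\Omega\times J}$ to $\|\cdot\|_J$.

\subsection{The weak formulation}
Let $\cX=L^2((0,T);V)\cap H^1((0,T);V^*)$. For $v\in\cX$ and a pair
$y=(y_1,y_2)\in L^2((0,T);V)\times H$ define
\[
\sB(y,v)=\int_0^T\langle y_1,-\dot v+Av\rangle\dd t+(y_2,v(T))_H .
\]
For every $\sF\in\cX^*$ there is a unique pair $u$ such that
\begin{equation}\label{eq:weak}
\sB(u,v)=\sF(v)\quad\forall v\in\cX,
\end{equation}
see \cite[Section~2]{LM}. Problem \eqref{eq:heat} corresponds to
$\sF(v)=\int_0^T\langle f,v\rangle\dd t+(u_0,v(0))_H$.

We write $y$ for $y_1$ and $y(T)$ for $y_2$, and we identify a function that is
continuous in time with the corresponding pair. For
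$y,v\in\cX_1:=H^1(Q)\cap L^2((0,T);V)$ we have
\begin{equation}\label{eq:twoforms}
\begin{aligned}
\sB(y,v)&=-(y,\dot v)+(\nabla y,\nabla v)+(y(T),v(T))_H\\
&=(\dot y,v)+(\nabla y,\nabla v)+(y(0),v(0))_H .
\end{aligned}
\end{equation}
In particular, for a smooth function $\chi=\chi(t)$,
\begin{equation}\label{eq:cutoff}
\sB(y,\chi y)=\int_0^T\Big(\chi\|\nabla y\|_H^2-\tfrac12\dot\chi\|y\|_H^2\Big)\dd t
+\tfrac12\chi(0)\|y(0)\|_H^2+\tfrac12\chi(T)\|y(T)\|_H^2 .
\end{equation}

\subsection{The adjoint problem}
Let $g$ be an $H$-valued function that is smooth in time and vanishes near $T$,
and let $z$ solve
\begin{equation}\label{eq:adjoint}
-\dot z+Az=g,\quad z(T)=0 .
\end{equation}
Then $\sB(y,z)=(y,g)$ for all pairs $y$. Each derivative $\partial_t^mz$ solves
the same problem with right-hand side $\partial_t^mg$, so the standard energy
estimate gives
\begin{equation}\label{eq:adjreg}
\|\partial_t^{m+1}z\|+\|A\partial_t^mz\|\le C\|\partial_t^mg\|,\quad m\ge0.
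\end{equation}

\section{Discretization}\label{sec:disc}
\subsection{Meshes and schemes}
Let $h,k>0$ with $k\ge h^2$, and consider a conforming simplicial triangulation
of $Q$. The word \emph{scaled} refers to the coordinates $(x/h,t/k)$. We fix
$\gamma\in(0,1)$ and assume the following.
\begin{itemize}
\item[(M1)] Each scaled element has diameter at most $1$ and contains a ball of
radius $\gamma$.
\item[(M2)] Any two intersecting elements are joined by a chain of at most
$1/\gamma$ elements, in which consecutive members share a facet whose scaled unit
normal $(n_x,n_t)$ satisfies $|n_x|\ge\gamma$.
\end{itemize}
Condition (M1) is quasi-uniformity. Condition (M2) says that the mesh has no time
levels. It allows horizontal facets, but not horizontal layers of interior facets
that extend over many elements. It thus excludes subdivided tensor product grids,
to which we return in \S\,\ref{subs:penalty}.

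\begin{remark}
The elements containing a given point are connected through facets. Hence (M2)
holds, possibly with a smaller $\gamma$, whenever the scaled normals of all
interior facets satisfy $|n_x|\ge\gamma$.

Such meshes exist for all $h$ and $k$, for instance by tent pitching \cite{US}.
Take a quasi-uniform triangulation of $\Omega$ and colour its vertices with a
bounded number $m$ of colours, so that adjacent vertices differ. Let $k'=T/n$,
with $n$ an integer and $k'$ a small fixed fraction of $k$, up to rounding. Above
a vertex of colour $i$ place nodes at $0$, at $T$, and at those $jk'\in(0,T)$
with $j\equiv i\pmod m$. Over each spatial simplex, start from the front $t=0$
and raise one vertex at a time to its next node, in order of time, with ties at
$T$ resolved by colour. Consecutive fronts bound a simplex, and these simplices
form a conforming mesh satisfying (M1). Each interior facet is either vertical,
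or is a front on which two vertex times differ by at least $k'$.
\end{remark}

Let $S$ be the space of continuous piecewise polynomials of degree $p\ge1$ that
vanish on $\partial\Omega\times[0,T]$, and let $S_0=\{v\in S:v(0)=0\}$. The
Galerkin discretization of \eqref{eq:weak} is
\begin{equation}\label{eq:scheme}
U\in S:\quad\sB(U,v)=\sF(v)\quad\forall v\in S .
\end{equation}
The method of \cite{Ste} imposes the initial value strongly. Given $Y\in S$, it
reads
\begin{equation}\label{eq:strong}
U^0\in Y+S_0:\quad\sB(U^0,v)=\sF(v)\quad\forall v\in S_0 .
\end{equation}
Both problems are uniquely solvable, since $\sB(v,v)\ge\|\nabla v\|^2$. We denote
by $I$ the Lagrange interpolation operator of degree $p$.

We introduce the CFL number $\lambda$ and two derived quantities,
\[
\lambda=k/h^2\ge1,\qquad\delta=k\lambda^{\frac1{2p+1}},\qquad
\Lambda=\lambda^{\frac{p+1}{2p+1}} .
\]
They satisfy
\begin{equation}\label{eq:par}
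\delta^{\frac12}=\Lambda h,\quad(\delta/k)^{p+1}=\Lambda,\quad
k^{p+1}=h\delta^{p+\frac12},\quad h\le\delta^{\frac12}\le k/h,\quad k\le\delta .
\end{equation}
The constants $c$, $C$, and those implied by $\lesssim$, depend only on $\Omega$,
$T$, $p$, and $\gamma$, unless stated otherwise. \emph{Throughout, $\delta$ is
assumed to be sufficiently small in terms of these four quantities.}

The letter $J$ denotes a subinterval of $(0,T)$ of length at least $\delta/2$. We
write $J^+$ for the set of $t\in(0,T)$ within distance $C\delta$ of $J$, where
$C$ may increase from one occurrence to the next. We use the local norms
\begin{align*}
\|v\|_{*,\omega}&=\|v\|_\omega+h\|\nabla v\|_\omega+k\|\dot v\|_\omega,\\
\nnn{v}_J&=\delta^{-\frac12}\|v\|_J+\|\nabla v\|_J+\delta^{\frac12}\|\dot v\|_J,
\end{align*}
and omit $\omega$ and $J$ when the domain is all of $Q$. By \eqref{eq:par} and
the trace inequality,
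\begin{equation}\label{eq:trace}
\nnn{v}_J\le h^{-1}\|v\|_{*,J},\qquad
\sup_{t\in J}\|v(t)\|_H^2\lesssim\delta^{-\frac12}\|v\|_J\nnn{v}_J\le\nnn{v}_J^2 .
\end{equation}
If $v\in\cX_1$, and $y$ or $v$ vanishes outside $J$, then the two forms in
\eqref{eq:twoforms} give
\begin{align}
|\sB(y,v)|&\lesssim\big(\delta^{-\frac12}\|y\|_J+\|\nabla y\|_J+\|y(T)\|_H\big)\nnn{v}_J,
\label{eq:B1}\\
|\sB(y,v)|&\lesssim\big(\delta^{\frac12}\|\dot y\|_J+\|\nabla y\|_J+\|y(0)\|_H\big)\nnn{v}_J .
\label{eq:B2}
\end{align}
The first bound holds for any pair $y$, the second for $y\in\cX_1$. We may also
split the integrals in \eqref{eq:twoforms} over a partition of $(0,T)$ and sum
these bounds. The point values then occur only for the last and the first
interval, respectively.

\subsection{Locking in time}
For an element $K$ with barycentre $(x_K,t_K)$ we set
\[
\omega_R(K)=\{(x,t)\in Q:|x-x_K|<Rh,\ |t-t_K|<Rk\},\qquad\omega_K=\omega_4(K).
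\]
For fixed $R$ these sets have bounded overlap. For $v\in S$, let $v_K$ be the
polynomial that equals $v$ on $K$, and let $\pi_K(t)=v_K(x_K,t)$. The next lemma
is the only place where (M2) is used.

\begin{lemma}\label{lem:rigid}
There is $R\lesssim1$ such that, with $\tilde\omega_K=\omega_R(K)$,
\[
\|v-\pi_K\|_{*,\omega_K}\lesssim h\|\nabla v\|_{\tilde\omega_K},\quad v\in S.
\]
\end{lemma}
\begin{proof}
We use scaled coordinates, so that $h=k=1$. A polynomial with vanishing spatial
gradient depends on $t$ only. By equivalence of norms on polynomials, for each
element $K'$ the function $v_{K'}-\pi_{K'}$ and its first derivatives are
therefore bounded by $C\|\nabla v\|_{K'}$ within any bounded distance of $K'$.

Suppose that $K'$ and $K''$ share a facet $\Gamma$ with $|n_x|\ge\gamma$. Since
$v_{K'}=v_{K''}$ on $\Gamma$, we have
$|\pi_{K'}(t)-\pi_{K''}(t)|\lesssim\|\nabla v\|_{K'\cup K''}$ for all times $t$
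attained on $\Gamma$. The facet contains a $d$-dimensional ball of radius
$\gamma$, and the tangential gradient of $t$ on it has length $|n_x|$. So these
times fill an interval of length at least $2\gamma^2$. The bound therefore
extends to $\pi_{K'}-\pi_{K''}$ and its derivative within any bounded distance.

An element meeting $\omega_K$ is joined to $K$ by a segment in the convex set $Q$,
and this segment meets a bounded number of elements. By (M2), the two elements
are then joined by a chain of bounded length across facets with $|n_x|\ge\gamma$.
Summation along the chain proves the claim.
\end{proof}

We need a smoothing operator in time. For $0<\ell\le T$, divide $(0,T)$ into
$\lceil T/\ell\rceil$ equal intervals $I_i$, and let $I_i^*$ be the union of
$I_i$ and its neighbours. Let $\{\zeta_i\}$ be a smooth partition of unity on
$[0,T]$, with $\zeta_i=0$ outside $I_i^*$ and $|\zeta_i^{(m)}|\lesssim\ell^{-m}$.
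Transport a fixed nonzero, nonnegative function in $C_0^\infty(0,1)$ to $I_i$.
Let $\Pi_i$ be the $L^2$-projection with this weight onto polynomials of degree
$p$ in $t$, and set
\[
P_\ell y=\sum_i\zeta_i\Pi_iy .
\]
This operator reproduces polynomials of degree $p$ in $t$ and commutes with
spatial derivatives. If $P_\ell^*$ is its adjoint in $L^2$, then the restriction
of $P_\ell^*y$ to $I_i$ is smooth in time and compactly supported in $I_i$. By
scaling and the Bramble--Hilbert lemma we have, for $0\le m,r\le p+1$,
\begin{equation}\label{eq:P}
\begin{aligned}
\|\partial_t^mP_\ell^*y\|_{I_i}&\lesssim\ell^{-m}\|y\|_{I_i^*},\\
\|\partial_t^mP_\ell y\|_{I_i}&\lesssim\ell^{r-m}\|\partial_t^ry\|_{I_i^*}&&(r\le m),\\
\|\partial_t^m(y-P_\ell y)\|_{I_i}&\lesssim\ell^{r-m}\|\partial_t^ry\|_{I_i^*}&&(m\le r).
\end{aligned}
\end{equation}
These bounds also hold for each fixed $x$.

\begin{lemma}[Locking]\label{lem:lock}
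For $v\in S$ and $w=P_kv$ we have
\begin{gather}
\|v-w\|_J+k\|\dot v-\dot w\|_J\lesssim h\|\nabla v\|_{J^+},\qquad
\|\partial_t^{p+1}w\|_J\lesssim\delta^{-p-\frac12}\|\nabla v\|_{J^+},\label{eq:lock}\\
\|v-P_\delta v\|_J\lesssim\delta^{\frac12}\|\nabla v\|_{J^+}.\label{eq:high}
\end{gather}
If $\sigma\ge1$ and $|J|\ge\sigma\delta/2$, then, with a constant independent of
$\sigma$,
\begin{equation}\label{eq:inverse}
\delta^{\frac12}\|\dot v\|_J\lesssim\sigma^{-1}\delta^{-\frac12}\|v\|_J
+\sigma^p\|\nabla v\|_{J^+}.
\end{equation}
In particular,
\begin{equation}\label{eq:equiv}
\nnn{v}_J\lesssim\delta^{-\frac12}\|v\|_J+\|\nabla v\|_{J^+}.
\end{equation}
\end{lemma}
\begin{proof}
Since $w-\pi_K=P_k(v-\pi_K)$, Lemma~\ref{lem:rigid} and \eqref{eq:P} give
\begin{equation}\label{eq:wpi}
k^m\|\partial_t^m(w-\pi_K)\|_K\lesssim h\|\nabla v\|_{\tilde\omega_K},
\quad0\le m\le p+1 .
\end{equation}
We use $\pi_K^{(p+1)}=0$ and $hk^{-p-1}=\delta^{-p-1/2}$, and sum over the
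elements that meet $\Omega\times J$. This proves \eqref{eq:lock}. For
\eqref{eq:high}, write $v=w+(v-w)$ and apply the last line of \eqref{eq:P} with
$r=p+1$ and $r=0$, respectively, recalling that $h\le\delta^{1/2}$.

If $|J|\ge\sigma\delta/2$, then the interpolation inequality for intermediate
derivatives and \eqref{eq:lock} yield, for $0\le m\le p$,
\begin{equation}\label{eq:wm}
\begin{aligned}
\delta^{m-\frac12}\|\partial_t^mw\|_J
&\lesssim\delta^{m-\frac12}\big((\sigma\delta)^{-m}\|w\|_J
+(\sigma\delta)^{p+1-m}\|\partial_t^{p+1}w\|_J\big)\\
&\lesssim\sigma^{-m}\delta^{-\frac12}\|v\|_J+\sigma^{p+1-m}\|\nabla v\|_{J^+}.
\end{aligned}
\end{equation}
Together with \eqref{eq:lock} and $\delta^{1/2}h/k\le1$, the case $m=1$ gives
\eqref{eq:inverse}. Taking $\sigma=1$ gives \eqref{eq:equiv}.
\end{proof}

Locking implies that $S$ is nearly invariant under multiplication by functions
that vary slowly on the scale $\delta$.

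\begin{lemma}[Superapproximation]\label{lem:super}
Let $L\ge1$ and let $\chi=\chi(t)$ satisfy $|\chi^{(j)}|\lesssim(L\delta)^{-j}$
for $1\le j\le p+1$. For $v\in S$, the function $\xi=\chi v-I(\chi v)$ vanishes
on the elements on which $\chi$ is constant, and
\[
\nnn{\xi}_J\lesssim L^{-1}\nnn{v}_{J^+},
\]
with a constant independent of $L$.
\end{lemma}
\begin{proof}
On an element $K$ we have
\[
\xi=(1-I)\big[(\chi-\chi(t_K))(v-\pi_K)\big]+(1-I)[\chi\pi_K].
\]
We estimate both terms in the scaled $W^{1,\infty}(K)$-norm and use inverse
inequalities for the polynomials $v-\pi_K$ and $\pi_K^{(m)}$. For the second term
we use the interpolation error estimate, Leibniz' rule, and $\pi_K^{(p+1)}=0$.
The result is
\[
\|\xi\|_{*,K}\lesssim\frac{k}{L\delta}\|v-\pi_K\|_K
+k^{p+1}\sum_{m=0}^p(L\delta)^{m-p-1}\|\pi_K^{(m)}\|_K .
\]
By Lemma~\ref{lem:rigid}, \eqref{eq:wpi}, and \eqref{eq:par}, it follows that
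\begin{equation}\label{eq:xiK}
h^{-1}\|\xi\|_{*,K}\lesssim L^{-1}\Big(\|\nabla v\|_{\tilde\omega_K}
+\sum_{m=0}^p\delta^{m-\frac12}\|\partial_t^mw\|_K\Big).
\end{equation}
We sum over $K$ and use \eqref{eq:trace} and \eqref{eq:wm} with $\sigma=1$.
\end{proof}

\subsection{Pointwise stability}
We now show that both schemes satisfy the energy estimate of the continuous
problem, including its pointwise part. No upper bound on $\lambda$ is needed. Let
\[
|y|_E=\sup_{0\le t\le T}\|y(t)\|_H+\|\nabla y\| .
\]

\begin{theorem}[Stability]\label{thm:stab}
Let $S'$ be $S$ or $S_0$. Then
\[
|\theta|_E\lesssim\sup_{0\ne v\in S'}\frac{\sB(\theta,v)}{|v|_E},\quad\theta\in S'.
\]
In particular, $|U|_E\lesssim\|f\|_{L^2((0,T);V^*)}+\|u_0\|_H$. The same bound
holds for $U^0$ if $Y=0$.
\end{theorem}
\begin{proof}
Let $D$ be the supremum and $G=\|\nabla\theta\|+\|\theta(0)\|_H$. By
\eqref{eq:cutoff} with $\chi=1$ we have $G^2\lesssim D|\theta|_E$.

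Let $L\ge1$, $\tau=L\delta$, and
$\alpha=\delta^{-1/2}\sup_{|J|=\tau}\|\theta\|_J$. Until $L$ is fixed, all
constants are independent of it. For $|J|=\tau$, choose a nonincreasing $\chi$ as
in Lemma~\ref{lem:super}, with $0\le\chi\le1$, such that $-\dot\chi\ge c/\tau$ on
$J$ and $\dot\chi=0$ at distance more than $\tau$ from $J$. Then
$I(\chi\theta)\in S'$.

The function $\xi=\chi\theta-I(\chi\theta)$ is supported within distance $2\tau$
of $J$. By Lemma~\ref{lem:super} and \eqref{eq:equiv}, it satisfies
$\nnn{\xi}\lesssim L^{-1}(\alpha+G)$. Since $\alpha\le L^{1/2}|\theta|_E$, this
and \eqref{eq:trace} show that $|I(\chi\theta)|_E\lesssim|\theta|_E$. We now use
\eqref{eq:cutoff}, \eqref{eq:B2}, and \eqref{eq:inverse} with $\sigma=L$:
\begin{align*}
(L\delta)^{-1}\|\theta\|_J^2&\lesssim\sB(\theta,\chi\theta)
=\sB(\theta,I(\chi\theta))+\sB(\theta,\xi)\\
&\lesssim D|\theta|_E+(L^{-1}\alpha+L^pG)\,L^{-1}(\alpha+G).
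\end{align*}
Taking the supremum over $J$ and using Young's inequality, we get
\[
L^{-1}\alpha^2\lesssim D|\theta|_E+L^{-2}\alpha^2+L^{2p}G^2 .
\]
We fix $L$ so large that the second term on the right is absorbed. Then
$\alpha^2\lesssim D|\theta|_E$. By \eqref{eq:trace} and \eqref{eq:equiv} we have
$|\theta|_E\lesssim\alpha+G$, and the claim follows.
\end{proof}

\section{A priori error estimates}\label{sec:error}
We prove two best approximation theorems, one in the mean square and one
uniformly in time, and then deduce rates. The norms are
\begin{align*}
|y|_2&=\delta^{-\frac12}\|y\|+\|\nabla y\|+\|y(T)\|_H,\\
|y|_\infty&=\sup_{0\le t\le T}\|y(t)\|_H+\sup_{|J|=\delta}\|\nabla y\|_J .
\end{align*}
The first is the norm of the trial space in \cite{LM}, supplemented by
$\delta^{-1/2}\|y\|$. Neither norm involves a time derivative.

\subsection{Interpolation}
Let $\cI\colon\cX_1\to S$ be the Scott--Zhang operator \cite{SZ} of the scaled
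mesh, with lateral facets chosen for the nodes on the lateral boundary. For every
polynomial $q$ of degree $p$ it satisfies
\begin{equation}\label{eq:SZ}
\|z-\cI z\|_{*,K}\lesssim\|z-q\|_{*,\omega_K}.
\end{equation}

\begin{lemma}\label{lem:interp}
For $z\in\cX_1$ we have
\[
\nnn{z-\cI z}_J\lesssim E_{J^+}(z),\qquad
E_J(z):=h\|Az\|_J+k\|\nabla\dot z\|_J+\delta^{p+\frac12}\|\partial_t^{p+1}z\|_J,
\]
whenever the right-hand side is finite. Moreover, with $E=E_{(0,T)}$,
\begin{equation}\label{eq:E}
E(z)\lesssim\delta^{\frac12}\big(\|Az\|+\|\dot z\|+\delta\|A\dot z\|
+\delta^p\|\partial_t^{p+1}z\|\big).
\end{equation}
\end{lemma}
\begin{proof}
In scaled coordinates $\omega_K$ is the product of a convex set and an interval,
both of bounded diameter. So Poincar\'e's inequality holds with a uniform
constant on $\omega_K$ and on its spatial factor. Let $b$ be the mean of
$\nabla z$ over $\omega_K$, let $z_1=z-b\cdot x$, and let $\bar z(t)$ be the
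spatial mean of $z_1$. In $L^2(\omega_K)$ we then have
\[
\|z_1-\bar z\|\lesssim\|\nabla z_1\|\lesssim\|D^2z\|+\|\nabla\dot z\|,\qquad
\|\partial_t(z_1-\bar z)\|\lesssim\|\nabla\dot z\| .
\]
Moreover, $\bar z$ differs in $H^1$ from a polynomial $\pi(t)$ of degree $p$ by at
most $C\|\partial_t^{p+1}z\|$. With $q=b\cdot x+\pi(t)$ we get, in the original
variables,
\begin{equation}\label{eq:zq}
\|z-q\|_{*,\omega_K}\lesssim h^2\|D^2z\|_{\omega_K}+hk\|\nabla\dot z\|_{\omega_K}
+k^{p+1}\|\partial_t^{p+1}z\|_{\omega_K}.
\end{equation}
The first claim follows from \eqref{eq:SZ}, \eqref{eq:trace}, and \eqref{eq:par}.
The second follows from $\|\nabla\dot z\|^2\le\|\dot z\|\,\|A\dot z\|$,
$h\le\delta^{1/2}$, and $k\le\delta$.
\end{proof}

\subsection{Quasi-optimality}
The first result holds for every load $\sF\in\cX^*$.

\begin{theorem}[Quasi-optimality]\label{thm:cea}
The solutions of \eqref{eq:weak} and \eqref{eq:scheme} satisfy
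\[
|u-U|_2\lesssim\inf_{Y\in S}|u-Y|_2 .
\]
\end{theorem}
\begin{proof}
For $Y\in S$ put $\eta=u-Y$, $\theta=U-Y$, and $e=u-U=\eta-\theta$. Let
$D=|\eta|_2$, $\alpha=\delta^{-1/2}\|\theta\|$, and
$G=\|\nabla\theta\|+\|\theta(0)\|_H+\|\theta(T)\|_H$. By Galerkin orthogonality,
\eqref{eq:B1}, and \eqref{eq:equiv},
\begin{equation}\label{eq:G2}
G^2\lesssim\sB(\theta,\theta)=\sB(\eta,\theta)\lesssim D(\alpha+G).
\end{equation}

To bound $\alpha$, let $\|\phi\|=1$ and let $z$ solve \eqref{eq:adjoint} with
$g=P_\delta^*\phi$. By \eqref{eq:adjreg}, \eqref{eq:P}, and
Lemma~\ref{lem:interp}, the function $\rho=z-\cI z$ satisfies
$\nnn{\rho}\lesssim\delta^{1/2}$. Galerkin orthogonality gives
\begin{equation}\label{eq:duality}
(P_\delta e,\phi)=(e,g)=\sB(e,z)=\sB(\eta,\rho)-\sB(\theta,\rho).
\end{equation}
We apply \eqref{eq:B1} to the first term and \eqref{eq:B2} to the second, and
obtain
\[
\delta^{-\frac12}\|P_\delta e\|\lesssim D+G+\delta^{\frac12}\|\dot\theta\| .
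\]
Now $\theta=(\theta-P_\delta\theta)+P_\delta\eta-P_\delta e$. Hence
\eqref{eq:high} and \eqref{eq:inverse} show that
\[
\alpha\lesssim D+G+\delta^{\frac12}\|\dot\theta\|
\lesssim D+\sigma^pG+\sigma^{-1}\alpha .
\]
A large fixed $\sigma$ gives $\alpha\lesssim D+G$. Then \eqref{eq:G2} gives
$G\lesssim D$, so that $|\theta|_2\lesssim D$.
\end{proof}

\subsection{Pointwise quasi-optimality}
We next localize this argument in time. This uses the mild condition
\begin{equation}\label{eq:log}
k\ge h^2|\log h|^2,
\end{equation}
which holds in particular if $k\ge h$.

\begin{theorem}[Pointwise quasi-optimality]\label{thm:point}
Assume \eqref{eq:log} and $u\in C([0,T];H)$, with $u_2=u(T)$. For every $Y\in S$,
the solutions of \eqref{eq:scheme} and \eqref{eq:strong} satisfy
\[
|u-U|_\infty+|u-U^0|_\infty\lesssim|u-Y|_\infty .
\]
\end{theorem}
\begin{proof}
We keep the notation $\eta$, $\theta$, $e$, and put $D=|\eta|_\infty$. For
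$L\ge1$ and $\tau=L\delta$ define
\[
N(y)=\sup_{|J|=\tau}\|y\|_J,\qquad\alpha=\delta^{-\frac12}N(\theta),\qquad
G=N(\nabla\theta)+\|\theta(0)\|_H .
\]
Until $L$ is fixed, all constants are independent of it.

\emph{Step 1: a local energy estimate.} For $|J|=\tau$ choose $\chi$ as in
Lemma~\ref{lem:super}, with $0\le\chi\le1$, equal to $1$ on $J$, and equal to $0$
at distance more than $\tau$ from $J$. By \eqref{eq:cutoff},
\[
\|\nabla\theta\|_J^2+\tfrac12\chi(0)\|\theta(0)\|_H^2
\le\sB(\theta,\chi\theta)+CL^{-1}\alpha^2 .
\]
With $\xi=\chi\theta-I(\chi\theta)$, Galerkin orthogonality gives
\[
\sB(\theta,\chi\theta)=\sB(\eta,I(\chi\theta))+\sB(\theta,\xi).
\]
The functions $I(\chi\theta)$ and $\xi$ are supported within distance $2\tau$ of
$J$. By Lemma~\ref{lem:super} and \eqref{eq:equiv},
$\nnn{\xi}\lesssim L^{-1}(\alpha+G)$ and $\nnn{I(\chi\theta)}\lesssim\alpha+G$.
We apply \eqref{eq:B1} and \eqref{eq:B2} and take the supremum over $J$:
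\begin{equation}\label{eq:step1}
G^2\lesssim L^{-1}(\alpha+G)^2+L^{\frac12}D(\alpha+G).
\end{equation}

\emph{Step 2: a local duality estimate.} Let $|J|=\tau$, and let $\phi$ be
supported in $\Omega\times J$ with $\|\phi\|=1$. Let $I_i$ be the intervals in
the definition of $P_\delta$ and $\phi_i=\|\phi\|_{I_i^*}$. Then
$\sum_i\phi_i^2\le3$, and $\phi_i$ vanishes outside a set of at most $CL$
consecutive indices.

Let $g_i$ be the restriction of $g=P_\delta^*\phi$ to $I_i$, extended by zero.
Let $z_i$ solve \eqref{eq:adjoint} with right-hand side $g_i$, and let
$z=\sum_iz_i$. We claim that
\begin{equation}\label{eq:kernel}
E_{I_j}(z_i)\lesssim\delta^{\frac12}\kappa_{i-j}\phi_i,\qquad
\kappa_n=(1+|n|)^{-\frac32}+\Lambda^{-1}(1+|n|)^{-1}.
\end{equation}
For $j>i$ the left-hand side vanishes. For $j=i$ and $j=i-1$ the claim follows
from \eqref{eq:adjreg}, \eqref{eq:P}, and \eqref{eq:E}. If $n=i-j\ge2$, then on
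$I_j$ we have $\dot z_i=Az_i$ and
$z_i(t)=\int_{I_i}e^{-(s-t)A}g_i(s)\dd s$, where $s-t\ge n\delta/4$. Hence
\[
\|A^\beta z_i\|_{I_j}\lesssim\delta(n\delta)^{-\beta}\phi_i,
\qquad\beta=1,\ \tfrac32,\ p+1 .
\]
The three terms of $E_{I_j}(z_i)$ are thus bounded by $C\phi_i$ times $hn^{-1}$,
$k\delta^{-1/2}n^{-3/2}$, and $\delta^{1/2}n^{-p-1}$, respectively. By
\eqref{eq:par} this proves \eqref{eq:kernel}.

Only indices with $|n|\le2T/\delta\le2T/h^2$ occur, and
$\Lambda\ge\lambda^{1/2}\ge|\log h|$ by \eqref{eq:log}. Therefore
$\sum_n\kappa_n\lesssim1$. Moreover, $\kappa_n$ changes by a bounded factor under
a bounded shift of $n$. So Lemma~\ref{lem:interp} gives, for $\rho=z-\cI z$,
\[
\nnn{\rho}_{I_j}\lesssim\delta^{\frac12}\sum_i\kappa_{i-j}\phi_i .
\]
We estimate \eqref{eq:duality} on each $I_j$ by \eqref{eq:B1} and \eqref{eq:B2}.
Put $b_j=D+\delta^{1/2}\|\dot\theta\|_{I_j}+\|\nabla\theta\|_{I_j}$, with
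$\|\theta(0)\|_H$ added for the first interval, and $b_j=0$ if there is no
interval $I_j$. The Cauchy--Schwarz inequality in $i$ yields
\[
\delta^{-\frac12}|(P_\delta e,\phi)|\lesssim\sum_n\kappa_n\sum_i\phi_ib_{i-n}
\lesssim L^{\frac12}D+G+\delta^{\frac12}N(\dot\theta).
\]
As in the previous proof, \eqref{eq:high} and \eqref{eq:inverse} now give
\[
\alpha\lesssim L^{\frac12}D+\sigma^pG+\sigma^{-1}\alpha,\qquad1\le\sigma\le L.
\]
We fix a large $\sigma$, independently of $L$. For all $L\ge\sigma$ we then have
$\alpha\lesssim G+L^{1/2}D$.

\emph{Step 3: conclusion for $U$.} Inserting this in \eqref{eq:step1} gives
\[
G^2\lesssim L^{-1}G^2+L^{\frac12}DG+LD^2 .
\]
We now fix $L$ large and obtain $G+\alpha\lesssim D$. By \eqref{eq:equiv} and
\eqref{eq:trace},
\begin{equation}\label{eq:thetaloc}
|\theta|_\infty\lesssim\sup_{|J|=\delta}\nnn{\theta}_J\lesssim D .
\end{equation}

\emph{Step 4: the strong initial condition.} Choose $\chi$ as in
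Lemma~\ref{lem:super} with $L=1$, $\chi(0)=1$, and $\chi=0$ for $t\ge\delta$. The
function $\mu=I(\chi\theta)$ vanishes for $t\ge2\delta$, and $\mu(0)=\theta(0)$.
By \eqref{eq:thetaloc}, $\nnn{\mu}\lesssim D$. The function $\nu=U^0-U+\mu$
belongs to $S_0$. For $v\in S_0$, \eqref{eq:B1} and \eqref{eq:equiv} give
\[
|\sB(\nu,v)|=|\sB(\mu,v)|\lesssim D\,\nnn{v}_{(0,2\delta)}\lesssim D\,|v|_E .
\]
Theorem~\ref{thm:stab} shows that $|\nu|_\infty\le|\nu|_E\lesssim D$. Hence
$|U^0-U|_\infty\lesssim D$.
\end{proof}

\subsection{Convergence of order $2p(p+1)/(2p+1)$}
From now on, $U^0$ denotes the solution of \eqref{eq:strong} with $Y=Iu$.

\begin{theorem}\label{thm:rates}
If $u\in H^1(Q)$, then
\begin{equation}\label{eq:rate0}
\|u-U\|\lesssim\Lambda\inf_{Y\in S}\|u-Y\|_* .
\end{equation}
Whenever the norms on the right are finite,
\begin{align}
\|u-U\|&\lesssim\Lambda(h+k)^{p+1}\|u\|_{H^{p+1}(Q)},\label{eq:rate1}\\
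\|u-U\|+\delta^{\frac12}\|\nabla(u-U)\|&\lesssim\delta\big(\|f\|+\|u_0\|_V\big).
\label{eq:rate2}
\end{align}
If \eqref{eq:log} holds and $u\in C^{p+1}(\overline Q)$, then
\begin{equation}\label{eq:rate3}
|u-U|_\infty+|u-U^0|_\infty\lesssim\Lambda(h+k)^{p+1}\|u\|_{C^{p+1}(\overline Q)} .
\end{equation}
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:cea} and \eqref{eq:trace},
\[
\|u-U\|\lesssim\delta^{\frac12}\nnn{u-Y}\le\Lambda\|u-Y\|_* .
\]
This is \eqref{eq:rate0}, and $Y=\cI u$ gives \eqref{eq:rate1}. For
\eqref{eq:rate3} we use Theorem~\ref{thm:point}, the pointwise interpolation
error bounds for $Iu$, and $\delta^{1/2}/h=\Lambda$.

For \eqref{eq:rate2}, normalize so that $\|f\|+\|u_0\|_V=1$. Then
$\|\dot u\|+\|Au\|\lesssim1$. By \eqref{eq:P}, the function $z=P_\delta u$
satisfies
\[
\delta^{-1}\|u-z\|+\|\dot z\|+\|Az\|+\delta\|A\dot z\|
+\delta^p\|\partial_t^{p+1}z\|\lesssim1 .
\]
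Since $\|\nabla(u-z)\|^2\le\|u-z\|\,\|A(u-z)\|$, we have
$\nnn{u-z}\lesssim\delta^{1/2}$. By Lemma~\ref{lem:interp}, also
$\nnn{z-\cI z}\lesssim\delta^{1/2}$. Now take $Y=\cI z$ in Theorem~\ref{thm:cea}.
\end{proof}

\begin{remark}
If $k\ge h$, then $\Lambda(h+k)^{p+1}$ is comparable to $\delta^{p+1}$. The
bounds \eqref{eq:rate1}--\eqref{eq:rate3} are then those of a time stepping
method of order $p+1$ with step $\delta$. For $k=h$ we obtain the upper bound in
\eqref{eq:headline}.
\end{remark}

\section{Lower bounds}\label{sec:lower}
The results of this section hold on every mesh that satisfies (M1) and (M2). No
periodicity or other special construction is involved.

\subsection{Sharpness of the estimates}

\begin{theorem}\label{thm:sharp}
For each mesh there is a nonzero $u\in C_0^\infty(Q)$ such that, with
$f=\dot u+Au$,
\[
\|u-U\|\ge c\max\Big\{\Lambda\inf_{Y\in S}\|u-Y\|_*,\ \
\delta^{p+1}\|u\|_{C^{p+1}(\overline Q)},\ \ \delta\|f\|\Big\}.
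\]
There is also a nonzero $u\in C_0^\infty(Q)$ with
$\|\nabla(u-U)\|\ge c\,\delta^{1/2}\|f\|$. The same holds for $U^0$.
\end{theorem}
\begin{proof}
Fix a nonzero $\Theta\in C_0^\infty(0,T)$. Let $\psi\in C_0^\infty(\Omega)$ satisfy
$\|\psi\|_H=1$ and $\|\nabla\psi\|_H\lesssim\delta^{-1/2}$. For
$0<\varepsilon\le1$ and $\tau=\varepsilon\delta$ put
\[
\phi=\Theta(t)\sin(t/\tau)\psi(x),\qquad u=\tau^{p+1}\partial_t^{p+1}\phi .
\]
Then $\|\partial_t^m\phi\|\lesssim\tau^{-m}$ and $\|u\|\ge c$, uniformly in
$\varepsilon$.

For $v\in S$ we write $v=w+(v-w)$ with $w=P_kv$. We integrate by parts $p+1$
times against $w$ and once against $v-w$. By \eqref{eq:lock} and
$h/k\le\delta^{-1/2}$,
\begin{align*}
|(u,v)|&\lesssim\big(\tau^{p+1}\delta^{-p-\frac12}+\tau\delta^{-\frac12}\big)\|\nabla v\|
\lesssim\varepsilon\delta^{\frac12}\|\nabla v\|,\\
|(\dot u,v)|&\lesssim\big(\tau^p\delta^{-p-\frac12}+\delta^{-\frac12}\big)\|\nabla v\|
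\lesssim\delta^{-\frac12}\|\nabla v\| .
\end{align*}
The second bound gives
\[
\|\nabla U\|^2\le\sB(U,U)=(\dot u,U)+(\nabla u,\nabla U)
\lesssim\delta^{-\frac12}\|\nabla U\| .
\]
The first then gives $|(u,U)|\lesssim\varepsilon$. We fix $\varepsilon$ so small
that
\begin{equation}\label{eq:corr}
(u,u-U)\ge\tfrac12\|u\|^2\ge c .
\end{equation}
The same argument applies to $U^0$, which here belongs to $S_0$.

Take first $\psi$ independent of the mesh. Then $\|u-U\|\ge c$, while
$\|u\|_{C^{p+1}}\lesssim\delta^{-p-1}$ and $\|f\|\lesssim\delta^{-1}$. Moreover,
\[
\|u-Iu\|_*\lesssim(h+k/\delta)^{p+1}\lesssim(k/\delta)^{p+1}=\Lambda^{-1},
\]
because $\lambda\le h^{-2}$ implies $h\delta/k=h\lambda^{1/(2p+1)}\le1$. This
proves the first claim.

Next take $\psi(x)=\delta^{-d/4}(\partial_1\Phi)((x-x_0)/\delta^{1/2})$, with
$x_0\in\Omega$ and a fixed, normalized $\Phi\in C_0^\infty(\mathbb{R}^d)$. Then
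$\|f\|\lesssim\delta^{-1}$ and $\|\psi\|_{V^*}\lesssim\delta^{1/2}$. So
\eqref{eq:corr} implies $c\le C\delta^{1/2}\|\nabla(u-U)\|$, which proves the
second claim.
\end{proof}

Thus \eqref{eq:rate0} and \eqref{eq:rate2} are sharp for all $k\ge h^2$, and
\eqref{eq:rate1} and \eqref{eq:rate3} are sharp for $k\ge h$. In particular, the
bound $\|u-U\|\le C\inf_{Y\in S}\|u-Y\|_*$ holds uniformly on a family of our
meshes \emph{if and only if} the CFL condition $k\lesssim h^2$ holds.

\subsection{A fixed smooth solution}
The solutions in Theorem~\ref{thm:sharp} depend on the mesh. We now show that the
loss of order also occurs for a single smooth solution, in a layer at the final
time.

\begin{theorem}\label{thm:fixed}
Let $k\ge h$. Let $u\in C^{p+1}(\overline Q)$ vanish on the lateral boundary, and
suppose that $u=(t-T)^{p+1}\psi(x)$ for $t$ near $T$, with $\psi\ne0$. There are
$c,\delta_0>0$, depending also on $u$, such that for $\delta\le\delta_0$
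\[
\sup_{0\le t\le T}\|u(t)-U(t)\|_H\ge c\,\delta^{p+1},\qquad
\|u-U\|\ge c\,\delta^{p+\frac32}.
\]
The same holds for $U^0$.
\end{theorem}
\begin{proof}
The argument is identical for the two schemes, and the constants may depend on
$u$. Let $\eta=u-Iu$, $\theta=U-Iu$, and $e=\eta-\theta$. By \eqref{eq:rate3},
\eqref{eq:equiv}, and interpolation error estimates,
\begin{equation}\label{eq:apriori}
\nnn{\eta}_J+\nnn{\theta}_J+\nnn{e}_J\lesssim\delta^{p+1}\quad\text{if }|J|=\delta .
\end{equation}
Let $L$ be a large integer, $\tau=L\delta$, $t_0=T-\tau$, and
$M=\sup_{t\ge t_0}\|e(t)\|_H$. Constants are independent of $L$, and $o(1)$
denotes a quantity that tends to zero as $\delta\to0$ with $L$ fixed.

\emph{Step 1: locking forces a large gradient error.} Let $J\subset(t_0,T)$ with
$|J|=\delta$. Let $\phi=\zeta(t)\psi(x)$, where $\zeta$ is a fixed smooth bump
function rescaled to $J$, with $\int\zeta\dd t=\delta$. Then
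\[
|(u,\partial_t^{p+1}\phi)|=(p+1)!\,\|\psi\|_H^2\,\delta,\qquad
|(e,\partial_t^{p+1}\phi)|\lesssim\delta^{-p}M .
\]
By \eqref{eq:lock}, with $w=P_kU$,
\[
|(U,\partial_t^{p+1}\phi)|\le\|\partial_t^{p+1}w\|_J\|\phi\|
+\|U-w\|_J\|\partial_t^{p+1}\phi\|\lesssim\delta^{-p}\|\nabla U\|_{J^+}.
\]
Since $\|\nabla u\|_{J^+}\lesssim\tau^{p+1}\delta^{1/2}=o(1)\delta^{p+1}$, it
follows for small $\delta$ that $\delta^{p+1}\lesssim M+\|\nabla e\|_{J^+}$.
There are at least $L-C$ disjoint such intervals with $J^+\subset(t_0+\delta,T)$.
Summing the squares, we get
\begin{equation}\label{eq:lowgrad}
(L-C)\,\delta^{2p+2}\lesssim LM^2+\|\nabla e\|_{(t_0+\delta,T)}^2 .
\end{equation}

\emph{Step 2: the scheme converts it into an $L^2$ error.} Let
$z=(t-t_0)_+^{p+1}\psi(x)$. Its derivatives up to order $p+1$ are bounded
independently of $L$ and $\delta$. Choose $\chi$ as in Lemma~\ref{lem:super} on
the scale $\delta$, with $0\le\chi\le1$, $\chi=0$ for $t\le t_0$, and $\chi=1$
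for $t\ge t_0+\delta$. Then $Z=Iz+I(\chi\theta)\in S_0$, and
\[
z-Z=\chi e+r,\qquad r=(z-Iz)-\chi\eta+\big(\chi\theta-I(\chi\theta)\big).
\]

The remainder $r$ vanishes for $t\le t_0-\delta$. On
$J_0=(t_0-\delta,t_0+2\delta)$ we have $\nnn{r}_{J_0}\lesssim\delta^{p+1}$, by
\eqref{eq:apriori} and Lemma~\ref{lem:super}. On $J_1=(t_0+2\delta,T)$ we have
$r=(1-I)(z-u)$. For $t\ge t_0$,
\[
z-u=\big((t-t_0)^{p+1}-(t-T)^{p+1}\big)\psi,
\]
and the first factor is a polynomial of degree $p$ whose derivatives of order
$0,\dots,p$ are $O(\tau)$. So all derivatives of $z-u$ of order $p+1$ are
$O(\tau)$, and
$\nnn{r}_{J_1}\lesssim\tau L^{1/2}\delta^{p+1}=o(1)\delta^{p+1}$.

We apply \eqref{eq:B1} on $J_0$ and on $J_1$ and use \eqref{eq:apriori}. For
small $\delta$ this gives $|\sB(e,r)|\lesssim\delta^{2p+2}$. By \eqref{eq:cutoff}
and \eqref{eq:apriori},
\[
\sB(e,\chi e)\ge\|\nabla e\|_{(t_0+\delta,T)}^2-C\delta^{2p+2}.
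\]
On the other hand, $\sB(e,Z)=0$, so that
\[
\sB(e,\chi e)+\sB(e,r)=\sB(e,z)=(e,-\dot z+Az)+(e(T),z(T))_H\lesssim\tau^{p+1}M .
\]
Combining these bounds with \eqref{eq:lowgrad}, we arrive at
\[
(L-C)\,\delta^{2p+2}\lesssim\delta^{2p+2}+LM^2+L^{p+1}\delta^{p+1}M .
\]
We fix $L$ large and conclude that $M\ge c\,\delta^{p+1}$. Finally,
\eqref{eq:trace} and \eqref{eq:apriori} give
$M^2\lesssim\delta^{-1/2}\|e\|\,\delta^{p+1}$, which proves the second bound.
\end{proof}

\begin{remark}
For $k=h$ this completes the proof of \eqref{eq:headline}. It also shows that the
order in $L^2(Q)$ for this solution is at most $p+1-1/(2p+1)$.

The phenomenon is generic. Fix a sequence of meshes with $k\ge h$ and
$\delta\to0$, and consider the Banach space of functions in
$C^{p+1}(\overline Q)$ that vanish laterally. By \eqref{eq:rate3}, those $u$ for
which $\sup_t\|u(t)-U(t)\|_H=o(\delta^{p+1})$ form a closed subspace. By
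Theorem~\ref{thm:fixed} this subspace is proper, hence nowhere dense.
\end{remark}

\section{Two modifications of the scheme}\label{sec:mod}
\subsection{Convergence of order $p+1$ by defect correction}
Let $k=h$. The loss of order is caused by the interpolation error $u-Iu$. It can
be recovered from $U$ accurately enough for one step of defect correction, in the
sense of \cite{Stet}, to remove the loss.

Let $\varrho=\delta^2/h=h^{(2p-1)/(2p+1)}$. Choose a maximal $\varrho$-separated
subset of $\overline Q$, and let $Q_i$ be the intersections of $Q$ with the balls
of radius $2\varrho$ around its points. Let $q_i$ be the $L^2(Q_i)$-projection of
$U$ onto polynomials of degree $p+2$. Define a continuous piecewise polynomial $W$
of degree $p+1$ on the given mesh by its values at the Lagrange nodes $y$ of that
degree. On the lateral boundary $W(y)=0$. Elsewhere $W(y)=(q_i-Iq_i)(y)$, where
$i$ is any index whose point is within distance $\varrho$ of $y$. The corrected
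solution is
\[
U^*\in S:\quad\sB(U^*,v)=\sF(v)-\sB(W,v)\quad\forall v\in S .
\]
This system has the same matrix as \eqref{eq:scheme}.

\begin{theorem}\label{thm:correction}
If $k=h$ and $u\in C^{p+3}(\overline Q)$, then
\[
\sup_{0\le t\le T}\|u(t)-U^*(t)\|_H\lesssim h^{p+1}\|u\|_{C^{p+3}(\overline Q)} .
\]
\end{theorem}
\begin{proof}
Let $\|u\|_{C^{p+3}}=1$, $e=u-U$, and $\eta=u-Iu$. Each $Q_i$ is convex and
contains a ball of radius $c\varrho$. By Taylor's formula and inverse
inequalities, the derivatives of $u-q_i$ of order $p+1$ are bounded on $Q_i$ by
$C\varepsilon_i$, where
\[
\varepsilon_i=\varrho^2+\varrho^{-p-1}\varrho^{-\frac{d+1}2}\|e\|_{Q_i}.
\]
Since $h\le\varrho$, the elements containing a node $y$ lie in the closure of the
associated $Q_i$. Hence
\[
|(\eta-W)(y)|=|(1-I)(u-q_i)(y)|\lesssim h^{p+1}\varepsilon_i
\]
at the nodes off the lateral boundary, while $\eta=W=0$ on it. The interpolant of
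$\eta$ of degree $p+1$ differs from $\eta$ by $O(h^{p+2})$ in the scaled
$W^{1,\infty}$-norm. On each element we therefore have
\[
|\eta-W|+h|\nabla(\eta-W)|\lesssim h^{p+1}(h+\max\nolimits_i\varepsilon_i),
\]
where the maximum is over the indices associated with its nodes.

At a fixed time $O(\varrho^{-d})$ of the sets $Q_i$ are involved. They have
bounded overlap and lie in a time interval of length $C\varrho$. Squaring and
integrating over $\Omega$, we get
\[
\|(\eta-W)(t)\|_H+h\|\nabla(\eta-W)(t)\|_H
\lesssim h^{p+1}\Big(h+\varrho^2+\varrho^{-p-1}\sup_s\|e(s)\|_H\Big).
\]
Here $\Lambda^{-1}=h^{(p+1)/(2p+1)}$, so that $h\le\Lambda^{-1}$ and
$\varrho^2\le\Lambda^{-1}$. By \eqref{eq:rate3}, the last term in the bracket is
at most $C(\delta/\varrho)^{p+1}=C\Lambda^{-1}$. Since $\delta^{1/2}=\Lambda h$,
it follows that $|\eta-W|_\infty\lesssim h^{p+1}$.

Now $U^*$ is the Galerkin approximation of $u-W$. Theorem~\ref{thm:point} with
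$Y=Iu$ gives $|u-W-U^*|_\infty\lesssim h^{p+1}$. Finally,
\[
\|W(t)\|_H\le\|\eta(t)\|_H+\|(\eta-W)(t)\|_H\lesssim h^{p+1}.\qedhere
\]
\end{proof}

\subsection{Meshes with time levels}\label{subs:penalty}
Assume now only (M1). We replace (M2) by a penalty, of the type known as ghost
penalty \cite{Bur,LO}, on the nearly horizontal facets. For an interior facet
$\Gamma=K\cap K'$ with $|n_x|<\gamma$, let $t_\Gamma$ be the time of its
barycentre, and let $[v]_\Gamma=v_K-v_{K'}$ for $v\in S$. Define
\[
s_J(y,v)=h^{-2}\sum_{\Gamma:\,t_\Gamma\in J}\int_{K\cup K'}[y]_\Gamma[v]_\Gamma,
\qquad s=s_{(0,T)} .
\]
By convention, the jumps of the exact and adjoint solutions and of their
smoothings in time are zero, and $[\chi v]_\Gamma=\chi(t_\Gamma)[v]_\Gamma$.

\begin{theorem}\label{thm:penalty}
Assume only {\rm(M1)}, and replace $\sB$ by $\sB+s$ in \eqref{eq:scheme} and
\eqref{eq:strong}. Then Theorems~\ref{thm:stab}, \ref{thm:cea}, and
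\ref{thm:point} hold with $\sB$ replaced by $\sB+s$, and with $\|\nabla y\|_J$
replaced by $\|\nabla y\|_J+s_J(y,y)^{1/2}$ in the norms. The rates
\eqref{eq:rate1}--\eqref{eq:rate3} hold unchanged.
\end{theorem}
\begin{proof}
With the conventions above, Galerkin orthogonality, \eqref{eq:B1}, \eqref{eq:B2},
and \eqref{eq:duality} hold for $\sB+s$. The identity \eqref{eq:cutoff} gains the
term $h^{-2}\sum_\Gamma\chi(t_\Gamma)\|[y]_\Gamma\|_{K\cup K'}^2$, which is the
penalty counterpart of its gradient term. It remains to check three lemmas.

In Lemma~\ref{lem:rigid} the chain may now cross any interior facet. Across a
penalized one we use
\[
\pi_K-\pi_{K'}=[v]_\Gamma+(\pi_K-v_K)-(\pi_{K'}-v_{K'}).
\]
This gives the lemma with the local penalty terms added on the right.
Lemma~\ref{lem:lock} follows as before.

For the other two lemmas, note that equivalence of norms gives, for every
piecewise polynomial $v$ and every polynomial $q$, both of degree $p$,
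\begin{equation}\label{eq:jump}
\|[v]_\Gamma\|_{K\cup K'}\lesssim\|v-q\|_{K\cup K'}.
\end{equation}
In Lemma~\ref{lem:super}, the jump $-[\xi]_\Gamma$ is that of
\[
I\big[(\chi-\chi(t_\Gamma))(v-\pi_K)\big]+I\big[(\chi-\chi(t_\Gamma))\pi_K\big].
\]
We apply \eqref{eq:jump} with $q$ the Taylor polynomial of degree $p$ of
$(\chi-\chi(t_\Gamma))\pi_K$ at $t_\Gamma$. The estimates in the proof of that
lemma then bound $h^{-1}\|[\xi]_\Gamma\|_{K\cup K'}$ by the right-hand side of
\eqref{eq:xiK}, with the local penalty terms added.

In Lemma~\ref{lem:interp} we apply \eqref{eq:jump} to $\cI z$, with $q$ from
\eqref{eq:zq}. This gives $s_J(\cI z,\cI z)^{1/2}\lesssim E_{J^+}(z)$. In the
same way, with $q$ a local polynomial approximation of $u$, the penalty terms of
$\cI u$ and $Iu$ obey the same bounds as $\nabla(u-\cI u)$ and $\nabla(u-Iu)$.
The proofs of the theorems now apply unchanged.
\end{proof}

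\section{Final remarks}
We have shown that, on quasi-uniform meshes without time levels, the space-time
Galerkin method is stable pointwise in time and quasi-optimal in the norms
$|\cdot|_2$ and, under \eqref{eq:log}, $|\cdot|_\infty$. Its resolution in time is
not the mesh size $k$ but the larger scale $\delta$, and the two are comparable
exactly when the CFL condition $k\lesssim h^2$ holds. On isotropic meshes the
order of convergence is therefore $2p(p+1)/(2p+1)$, and one correction raises it
to $p+1$. Experiments on subdivided tensor product grids need not reveal this
loss, since such grids violate (M2).

The analysis is restricted to the heat equation on a convex polytope and does not
cover locally refined meshes. For the fixed solutions of
Theorem~\ref{thm:fixed} and $k\ge h$, the error in $L^\infty((0,T);H)$ is
determined up to constants, whereas the error in $L^2(Q)$ is only located between
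$c\delta^{p+3/2}$ and $C\delta^{p+1}$. We have not determined its exact size,
which may depend on the mesh.

\end{document}
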